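# Breaking the Factor Three in the Duality between Directed Tree-Width and Havens

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson, Robertson, Seymour, and Thomas [JCTB, 2001] proved that a digraph with no haven of order $k+1$ has directed tree-width at most $3k+1$. They asked whether an exact duality holds, as in undirected graphs. Adler [JCTB, 2007] showed that it does not, which leaves the question of whether the factor three is necessary. In this paper we show that it is not: there is an absolute constant $\varepsilon>0$ such that every digraph with no haven of order $k+1$ has directed tree-width at most $(3-\varepsilon)k+O(1)$. We use the now standard definition of directed tree-width, the one that is closed under butterfly minors. The same bound follows for the number of cops in the associated cops-and-robber game.

## 1 Introduction

A *haven* certifies that a graph cannot be decomposed along small separators: it selects, in a consistent way, one component after the deletion of each small set of vertices. Seymour and Thomas [11] proved that an undirected graph has a haven of order $k+1$ if and only if its tree-width is at least $k$.

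Directed tree-width was introduced by Reed [10] and by Johnson et al. [7], with strong components in the role of components. Johnson et al. proved that a digraph with no haven of order $k+1$ has directed tree-width at most $3k+1$. This is the basic duality theorem of the area, and it is the first step in the proof of the Directed Grid Theorem [8]. They also asked whether the exact undirected statement extends to digraphs, and Adler [1] answered this negatively. The right multiplicative constant has remained unknown.

Kim, Hatzel, and Kreutzer [9] recently compared five definitions of directed tree-width. Exactly one of them is closed under butterfly minors, and it is the one used in recent work such as [5]. For all five, the bound recorded in [9] is still $3k+1$. (The preliminaries of [6] state a stronger inequality, with factor two and for brambles. We know of no proof of it, and the later account [9] gives factor three for brambles as well.)

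The factor three comes from a recursion on *balanced separators*. One keeps a guard $X$ of size about $2k$ and adds $k$ vertices whose deletion leaves at most half of $X$ in each strong component. If no such separator exists, choosing the component with the majority of $X$ defines a haven [7, 10].

**Our approach, results, and techniques.** We prove that the factor three is not optimal (Theorem 2.3). The improvement is a small absolute constant, which we do not optimize.

We work with balanced separators with an adjustable threshold and read them as ordered cuts, as in Campos et al. [3]. We place the threshold slightly *below* one half. A separator may then leave two heavy components. Since there is no haven, there is no consistent choice between them, and this yields a sequence of separators that changes one vertex at a time.

If all these separators blocked paths in the same direction, the sequence could be made monotone by the uncrossing method of [2, 11], used for directed separations in [4]. The difficulty is that the direction may change arbitrarily often, and that small errors made at the changes could accumulate. We therefore uncross in one direction only, without increasing any order, and use the separators of the other direction to decompose the remaining gaps.

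In Section 2 we state the result and set up a minimal counterexample. Section 3 contains the tools for building decompositions from cuts. In Section 4 we use the absence of a haven to find a configuration that we call a *window*, and in Section 5 we show that a minimal counterexample has none. Section 6 lists some open questions.

## 2 Formal definitions and preliminaries

### 2.1 Digraphs and guards

Throughout, $D=(V,E)$ is a finite digraph, and *component* means the vertex set of a strong component. A set $Y$ *guards* a set $U$ if no closed walk of $D-Y$ meets both $U$ and $V\setminus U$. The sets $U$ and $Y$ may intersect.

If $Y$ guards $U$ and $Y'$ guards $U'$, then $Y\cup Y'$ guards every Boolean combination of $U$ and $U'$. Moreover,

$$Y\cup(Y'\cap U)\ \text{ guards }\ U\cap U'. \tag{1}$$

Indeed, a closed walk that avoids this set and meets $U\cap U'$ stays in $U$. It therefore avoids $Y'$ and stays in $U'$.

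### 2.2 Decompositions and havens

**Definition 2.1** (Directed tree-width; see [5, 9]). A *directed tree decomposition* of $D$ consists of a rooted tree, a partition of $V$ into possibly empty bags indexed by its nodes, and, for each tree edge, a guard of the union of the bags below that edge. For a node $t$, let $\Gamma(t)$ be the union of its bag and the guards of its incident edges. The *width* is $\max_t|\Gamma(t)|-1$, and $\operatorname{dtw}(D)$ is the minimum width.

**Definition 2.2** (Havens). A *haven of order $k+1$* assigns to each $S\subseteq V$ with $|S|\le k$ a component $\beta(S)$ of $D-S$, so that $S\subseteq S'$ implies $\beta(S')\subseteq\beta(S)$.

**Theorem 2.3** (Main contribution). *There is an absolute constant $K$ such that, for every $k\ge K^{17}$, every digraph $D$ with no haven of order $k+1$ satisfies*
$$\operatorname{dtw}(D)\le 3k-\lfloor k/K^{17}\rfloor-1 .$$

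Consider the game of [7], in which a visible robber moves inside strong components. It is known that $\operatorname{dtw}(D)+1$ cops win, and that $D$ has no haven of order $k+1$ if $k$ cops win [7, 9]. Using the bound $3k+1$ for small $k$, we obtain the following.

**Corollary 2.4.** *There is $\varepsilon>0$ such that the following hold. If $D$ has no haven of order $k+1$, then $(3-\varepsilon)k+O(1)$ cops win on $D$. If $k$ cops win on $D$, then $\operatorname{dtw}(D)\le(3-\varepsilon)k+O(1)$.*

### 2.3 A minimal counterexample

Let $K$ be a sufficiently large integer, let $k\ge K^{17}$, and let $D$ have no haven of order $k+1$. Put
$$a=\lfloor k/K^{17}\rfloor,\qquad \lambda=k-a,\qquad w=2k+\lambda=3k-a,\qquad g=K^{15}a,\qquad b=K^{16}a .$$
**From now on, constants hidden by $O(\cdot)$ are absolute and independent of $K$.** Thus a term $O(g)$ is negligible compared with $b$, and a term $O(b)$ is negligible compared with $\lambda$.

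We define *solved* pairs inductively. A pair $(U,Y)$, where $Y$ guards $U$, is solved if $U$ has a partition $U_0,U_1,\dots,U_r$, with $r\ge0$, and there are solved pairs $(U_1,Y_1),\dots,(U_r,Y_r)$ such that
$$|Y\cup U_0\cup Y_1\cup\dots\cup Y_r|\le w .$$
We call this union the *node* of the step. In particular, the guard $Y$ of a solved pair can be replaced by any guard $Y'$ with $|Y\cup Y'|\le w$. If $(V,\emptyset)$ is solved, then $\operatorname{dtw}(D)\le w-1$.

Suppose that it is not solved. Among the unsolved pairs $(U,Y)$ in which $Y$ guards $U$ and $|Y|<2\lambda$, take one with $|U|$ minimum. Then $U\ne\emptyset$ and $|V|>w$. Choose $X\supseteq Y$ with $|X|=2\lambda$ and $X\cap U\ne\emptyset$, and put $R=U\setminus X$. The set $X$ guards $R$, and:

- **(H1)** $(R,X)$ is not solved.
- **(H2)** $(U',Y')$ is solved whenever $U'\subseteq R$, $Y'$ guards $U'$, and $|Y'|<2\lambda$.

We fix $X$ and $R$ for the rest of the paper and derive a contradiction.

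**Lemma 2.5.** *If $|S|\le k$, then some component $C$ of $D-S$ satisfies $|X\cap C|\ge2\lambda-|S|$.*

*Proof.* Otherwise every pair $(R\cap C,\,S\cup(X\cap C))$ is solved, by (1) and (H2). The node $X\cup S$ then solves $(R,X)$. ∎

## 3 Directed cuts and partial decompositions

### 3.1 The two lattices of cuts

A *cut* $\sigma$ is a partition $(V_B(\sigma),S(\sigma),V_A(\sigma))$ of $V$ together with a *type*. In type $+$ there is no arc from $V_A(\sigma)$ to $V_B(\sigma)$. In type $-$ there is no arc from $V_B(\sigma)$ to $V_A(\sigma)$. The *order* of $\sigma$ is $f(\sigma)=|S(\sigma)|$. We put $\mu_A(\sigma)=|X\cap V_A(\sigma)|$ and $\mu_B(\sigma)=|X\cap V_B(\sigma)|$.

Label the three parts $0,1,2$, in the order listed. Cuts of one type form a lattice under pointwise comparison, with minimum $\wedge$ and maximum $\vee$. The order is modular:
$$f(\sigma\wedge\tau)+f(\sigma\vee\tau)=f(\sigma)+f(\tau).$$

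A *halving* is a partition of $X$ into sets $X_A,X_B$ of size $\lambda$. Fix one. The vertices of $X_A\cap V_B(\sigma)$ and of $X_B\cap V_A(\sigma)$ are *misplaced*. Let $Z(\sigma)$ consist of $S(\sigma)$ and the misplaced vertices, and put
$$A(\sigma)=V_A(\sigma)\setminus Z(\sigma),\qquad B(\sigma)=V_B(\sigma)\setminus Z(\sigma),\qquad e(\sigma)=|Z(\sigma)|-\lambda .$$

Each component of $D-Z(\sigma)$ contains at most $\lambda$ vertices of $X$. By Lemma 2.5, the *excess* $e(\sigma)$ is therefore nonnegative. Moving the misplaced vertices into the separator commutes with $\wedge$ and $\vee$. Hence $e$ is modular, and

$$\begin{aligned}Z(\sigma\wedge\tau)&=(Z(\sigma)\setminus B(\tau))\sqcup(Z(\tau)\cap A(\sigma)),\\ Z(\sigma\vee\tau)&=(Z(\sigma)\setminus A(\tau))\sqcup(Z(\tau)\cap B(\sigma)).\end{aligned}\tag{2}$$

Since $0\le e(\sigma\wedge\tau)\le e(\sigma)+e(\tau)$, it follows that

$$\big|\,|Z(\sigma)\cap B(\tau)|-|Z(\tau)\cap A(\sigma)|\,\big|\le e(\sigma)+e(\tau).\tag{3}$$

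Reversing all arcs and exchanging the sides $A$ and $B$ preserves guards and types, and reverses both lattices. Every statement below thus has a *symmetric form*.

### 3.2 Sweeps

Put $J(\sigma,\tau)=|Z(\sigma)\cup Z(\tau)|$.

**Lemma 3.1.** *Let $\sigma\ge\tau$ and $\rho$ have the same type. Then*
$$\begin{aligned}J(\sigma\wedge\rho,\tau\wedge\rho)&\le J(\sigma,\tau)+e(\sigma\wedge\rho)-e(\sigma),\\ J(\sigma\vee\rho,\tau\vee\rho)&\le J(\sigma,\tau)+e(\tau\vee\rho)-e(\tau).\end{aligned}$$
*Both right-hand sides are at most $J(\sigma,\tau)+e(\rho)$. Moreover,*
$$|Z(\rho)\cap A(\sigma)\cap B(\tau)|\le J(\sigma,\tau)+e(\rho)-\lambda .\tag{4}$$

*Proof.* The inequality $J(\sigma\wedge\rho,\tau\wedge\rho)+|Z(\sigma)|\le J(\sigma,\tau)+|Z(\sigma\wedge\rho)|$ holds vertex by vertex. A vertex of $A(\rho)$ contributes equally to both sides, and any other vertex counted by the first term lies in $Z(\sigma\wedge\rho)$. The second inequality is symmetric, and the bound by $e(\rho)$ follows from modularity. Finally, the set in (4) lies in $Z(\sigma\wedge\rho)\setminus Z(\tau\wedge\rho)$, and $|Z(\tau\wedge\rho)|\ge\lambda$. ∎

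A *$q$-sweep* is a sequence of cuts of one type in which consecutive terms satisfy $J\le q$. A sweep is *fine* if $q=\lambda+O(g)$. A *$q$-descent* is a sequence of cuts of one type in which each step either goes up in the lattice, without restriction, or goes down with $J\le q$.

Inserting the meet of any two consecutive terms keeps a $q$-sweep a $q$-sweep, and makes it a $q$-descent in both directions. By Lemma 3.1, taking the meet, or the join, of all terms of a sweep or descent with $\rho$ increases $q$ by at most $e(\rho)$.

**Lemma 3.2.** *If there is a $q$-descent from $\sigma$ to $\tau$, then there is a decreasing $(q+2e(\sigma)+e(\tau))$-sweep from $\sigma$ to $\sigma\wedge\tau$.*

*Proof.* Take meets with $\sigma$ and then joins with $\sigma\wedge\tau$. This gives a $q'$-descent $\sigma=\sigma_0,\dots,\sigma_r=\sigma\wedge\tau$ inside the interval $[\sigma_r,\sigma_0]$, where $q'=q+2e(\sigma)+e(\tau)$. We show by induction on $i$ that there is a decreasing $q'$-sweep from $\sigma_0$ to some $\nu$ with $\sigma_r\le\nu\le\sigma_i$.

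If $\sigma_{i+1}\ge\sigma_i$, nothing needs to change. Otherwise choose $\rho\in[\nu,\sigma_i]$ of minimum excess. Every term $\xi$ of the sweep has $\xi\wedge\rho\in[\nu,\sigma_i]$, so $e(\xi\vee\rho)\le e(\xi)$. By Lemma 3.1, taking joins with $\rho$ gives a decreasing $q'$-sweep from $\sigma_0$ to $\rho$. Append $\sigma_{i+1}\wedge\rho$. This step has $J\le q'$, again by Lemma 3.1, because $e(\rho)\le e(\sigma_i)$. ∎

In particular, if $\sigma$ and $\tau$ are joined by a fine sweep, then there are monotone fine sweeps from $\sigma$ to $\sigma\wedge\tau$ and from $\sigma$ to $\sigma\vee\tau$.

### 3.3 Good cuts and exits

A *front* is a pair $(U,Y)$ such that $Y$ guards $U$, $X_A\subseteq U\cup Y$, and $X_B\cap U=\emptyset$. It is *good* if $(R\cap U,\,Y\cup X_A)$ is solved.

A cut $\sigma$ is *$A$-good* if $\big(R\cap V_A(\sigma),\,S(\sigma)\cup(X\cap V_A(\sigma))\big)$ is solved, and *$B$-good* is defined symmetrically. These notions do not depend on the halving. We use them only for cuts of excess at most $\lambda$. For such cuts $|Z(\sigma)\cup X_A|\le w$, so $\sigma$ is $A$-good if and only if the front $(A(\sigma),Z(\sigma))$ is good.

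**Lemma 3.3.**

1. *No cut of order at most $k$ is both $A$-good and $B$-good.*
2. *Let $(U,Y)$ and $(U',Y')$ be fronts with $U'\subseteq U$ and $|Y\cup Y'|<2\lambda$. If $(U',Y')$ is good, then so is $(U,Y)$.*
3. *If there is a $q$-descent from $\sigma$ to $\tau$ with $q+2e(\sigma)+e(\tau)<2\lambda$, and $\sigma\wedge\tau$ is $A$-good, then so is $\sigma$.*
4. *If $f(\sigma)+|X\cap C|<2\lambda$ for every component $C\subseteq V_A(\sigma)$ of $D-S(\sigma)$, then $\sigma$ is $A$-good.*

*Proof.* For part 1, the node $X\cup S(\sigma)$ would contradict (H1). For part 2, we have $X\cap(U\setminus U')\subseteq Y'$, so $Y\cup Y'$ guards $R\cap(U\setminus U')$ by (1). Apply (H2) and use the node $Y\cup Y'\cup X_A$, which has size less than $3\lambda\le w$. Part 3 follows from part 2 and Lemma 3.2. Part 4 follows from (1) and (H2). ∎

An *$A$-exit* is a cut $W$ of order at most $k$ such that $|X\cap C|\le\lambda-4a$ for every component $C\subseteq V_A(W)$ of $D-S(W)$. For $h\ge4a$, an *$h$-deep $A$-exit* is a cut $W$ of order at most $k$ for which all these components satisfy the stronger condition
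$$|X_A\cap C|+|X_B\cap V_A(W)|\le\lambda-h .$$
We define $B$-exits symmetrically. By Lemma 3.3(4), an $A$-exit is $A$-good.

**Lemma 3.4.** *Let $\sigma,\tau$ have the same type and order at most $k$. If their labels differ on more than $32a$ vertices of $X$, then one of $\sigma$, $\tau$, $\sigma\wedge\tau$, $\sigma\vee\tau$ is an exit.*

*Proof.* Suppose not. By modularity and symmetry, assume $f(\sigma\wedge\tau)\le k$. Then $\mu_A,\mu_B>\lambda-4a$ for each of $\sigma,\tau,\sigma\wedge\tau$. Thus $S(\sigma)\cup S(\tau)$ contains fewer than $16a$ vertices of $X$, and $X\cap V_A(\sigma)$ and $X\cap V_A(\tau)$ differ in fewer than $16a$ vertices. This is a contradiction. ∎

**Lemma 3.5.** *Let $f(T)\le k$ and let $W$ be an $A$-exit. If there is a $q$-descent from $T$ to $W$ with $q+4e(T)+4e(W)<2\lambda$, then $T$ is $A$-good.*

*Proof.* We may assume $\mu_A(T)\ge\lambda-a$, since otherwise Lemma 3.3(4) applies. Put $\nu=T\vee W$. Taking joins of the descent with $W$ and applying Lemma 3.3(3) shows that $\nu$ is $A$-good.

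Suppose that $f(\nu)<\lambda-a$. By Lemma 2.5, some component $C$ of $D-S(\nu)$ has $|X\setminus C|\le f(\nu)<\mu_A(\nu)$. Hence $C\subseteq V_A(\nu)$ and $\mu_B(\nu)\le f(\nu)$. So $\nu$ is also $B$-good, a contradiction.

Therefore $f(T\wedge W)\le2k-(\lambda-a)=\lambda+3a$. By Lemma 3.3(4), $T\wedge W$ is $A$-good, and by Lemma 3.3(3) so is $T$. ∎

The next three lemmas allow cuts of different types to interact. For arbitrary cuts $T$ and $\sigma$, define the front
$$F(T,\sigma)=\big(A(T)\cap A(\sigma),\ Z(\sigma)\cup(Z(T)\cap A(\sigma))\big).$$

**Lemma 3.6.** *Let $T,\sigma,W$ have excess $O(g)$. Suppose that $W$ is an $h$-deep $A$-exit with $h\le g$, and that there is a $1.6\lambda$-descent from $\sigma$ to $W$. If*
$$|Z(T)\cap A(\sigma)|+e(\sigma)+a<h,$$
*then $F(T,\sigma)$ is good. If in addition $J(T,\sigma)<2\lambda$, then $T$ is $A$-good.*

*Proof.* Put $N=Z(T)\cap A(\sigma)$ and $\tau=\sigma\wedge W$. The function $\varphi(\xi)=f(\xi)+|X_B\cap V_A(\xi)|$ is modular. Since $e(\sigma\vee W)\ge0$, we have $\varphi(\sigma\vee W)\ge\lambda-|X_A\cap V_B(\sigma)|$. Hence $\varphi(\tau)\le\varphi(W)+e(\sigma)$.

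It follows that every component $C\subseteq V_A(\tau)$ of $D-S(\tau)$ satisfies
$$f(\tau)+|X\cap C|\le\varphi(\tau)+|X_A\cap C|\le k+e(\sigma)+\lambda-h<2\lambda-|N| .$$
The set $S(\tau)\cup(X\cap C)\cup N$ guards $R\cap A(T)\cap C$. By (H2), the front $F(T,\tau)$ is good.

Take the decreasing sweep from $\sigma$ to $\tau$ given by Lemma 3.2. For each term $\xi$, the guard of $F(T,\xi)$ lies in $Z(\xi)\cup N$. Lemma 3.3(2) therefore applies along the sweep, and $F(T,\sigma)$ is good. One more application gives the last assertion. ∎

**Lemma 3.7** (Sliding). *Let $T\ge T'$ have excess $O(g)$, and let $\sigma,\sigma'$ be joined by a fine sweep of either type. Suppose that*
$$|Z(T)\cap Z(\sigma)|\ge b\qquad\text{and}\qquad|Z(T')\setminus Z(\sigma')|=O(g).$$
*If $T'$ is $A$-good, then so is $T$.*

*Proof.* Some set $I\subseteq Z(T)\cap Z(\sigma)$ with $|I|\ge b/2$ avoids $A(\sigma')$ or avoids $B(\sigma')$. In the first case, take an increasing fine sweep $\tau_0,\dots,\tau_r$ from $\sigma'$ to $\sigma'\vee\sigma$, and put $H_j=A(\tau_j)$. In the second case, take a decreasing one from $\sigma'$ to $\sigma'\wedge\sigma$, and put $H_j=B(\tau_j)$.

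In both cases the sets $H_j$ increase, $Z(\sigma')\subseteq H_j\cup Z(\tau_j)$, and $I\subseteq Z(\tau_r)$. In particular, $I$ avoids every $H_j$. With $N=Z(T')\setminus Z(\sigma')$, put
$$U_j=A(T')\cup(A(T)\cap H_j),\qquad Y_j=Z(\tau_j)\cup(Z(T)\cap H_j)\cup N .$$

A closed walk avoiding $Y_j$ either lies in $H_j$ or avoids $H_j$. In the first case it avoids $Z(T)$, and $U_j$ agrees with $A(T)$ on it. In the second case it avoids $Z(T')$, and $U_j$ agrees with $A(T')$ on it. Thus $Y_j$ guards $U_j$. The same distinction shows that $X_A\subseteq U_j\cup Y_j$, so $(U_j,Y_j)$ is a front.

We have $A(T')\subseteq U_0\subseteq\dots\subseteq U_r\subseteq A(T)$ and $Z(T')\subseteq Y_0$. Each of the sets $Y_j\cup Y_{j+1}$ and $Y_r\cup Z(T)$ has size at most $2\lambda-b/2+O(g)<2\lambda$. Apply Lemma 3.3(2) repeatedly. ∎

**Lemma 3.8** (Jumping). *Let $T,\sigma$ have order at most $k$, and let $\mu_A(T)\le\lambda$. If $F(T,\sigma)$ is good and $\big(R\cap A(T)\cap B(\sigma),\,Z(T)\cup Z(\sigma)\big)$ is solved, then $T$ is $A$-good.*

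*Proof.* Put $U=R\cap V_A(T)$ and $Y=S(T)\cup(X\cap V_A(T))$. By (1), the sets $U\cap V_A(\sigma)$ and $U\cap V_B(\sigma)$ are guarded by $S(\sigma)\cup(Y\cap V_A(\sigma))$ and $S(\sigma)\cup(Y\cap V_B(\sigma))$, respectively. These are subsets of the guards with which the two sets are assumed to be solved. The node $Y\cup S(\sigma)$ has size at most $2k+\lambda=w$. ∎

Lemma 3.8 has no room for error terms. For this reason, Section 5 must control orders exactly.

## 4 Heavy components and windows

### 4.1 The graph of positions

A component is *heavy* if it contains at least $\lambda-10g$ vertices of $X$. By Lemma 2.5, if $|S|\le k$ then $D-S$ has one or two heavy components.

A *position* is a triple $p=(S_p,C_p,C'_p)$, where $|S_p|\le k$ and $C_p,C'_p$ are distinct heavy components of $D-S_p$. Its *mirror* $\bar p$ exchanges the two components. Positions $p,q$ are *adjacent* if, up to exchanging them, $S_q=S_p\cup\{v\}$ for some $v\notin S_p$, $C_q\subseteq C_p$, and $C'_q\subseteq C'_p$.

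A position $p$ is *$A$-dying* if $|S_p|<k$ and, for some $v\in C_p$, no heavy component of $D-S_p-v$ lies in $C_p$. It is *$B$-dying* if $\bar p$ is $A$-dying.

**Lemma 4.1.** *In the graph of positions, there is a walk from a $B$-dying position to an $A$-dying position, or from a position to its mirror.*

*Proof.* Suppose not. Mirroring then pairs up the connected components of this graph, and from each pair we can choose one with no $A$-dying position. If $D-S$ has one heavy component, let $\beta(S)$ be that component. Otherwise let $\beta(S)=C_p$, where $p$ is the chosen position with $S_p=S$.

Let $S'=S\cup\{v\}$ have size at most $k$. If $D-S$ has only one heavy component, then $\beta(S')\subseteq\beta(S)$. Otherwise $C_p$ contains a heavy component of $D-S'$, because $p$ is not $A$-dying. A second heavy component of $D-S'$ must lie in $C'_p$, and then the resulting position is adjacent to $p$ and is chosen. Again $\beta(S')\subseteq\beta(S)$. So $\beta$ is a haven of order $k+1$, a contradiction. ∎

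If $D-S_p$ has no path from $C_p$ to $C'_p$, then $p$ *has type $+$*. We let $p^+$ be the cut with separator $S_p$ whose side $V_A$ is the set reachable from $C_p$ in $D-S_p$. If there is no path from $C'_p$ to $C_p$, then $p$ *has type $-$*, and $p^-$ is the cut whose side $V_B$ is the set reachable from $C'_p$. Every position has a type, and adjacent positions have a common type. A position with both types is *two-way*.

Define
$$\Delta(p,q)=\big|X\setminus\big((C_p\cap C_q)\cup(C'_p\cap C'_q)\big)\big|,\qquad \operatorname{dev}(p)=|X_A\setminus C_p|+|X_B\setminus C'_p| .$$
We call $\Delta$ the *distance*. It satisfies the triangle inequality and is at most $20g$ for equal or adjacent positions. For every halving and every type $t$ of $p$,
$$e(p^t)\le a+\operatorname{dev}(p),\qquad \operatorname{dev}(q)-\operatorname{dev}(p)\le\Delta(p,q)\le\operatorname{dev}(p)+\operatorname{dev}(q).$$

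A two-way position $p$ is *calm* if both $C_p$ and $C'_p$ contain more than $\lambda-4a$ vertices of $X$. If it is not calm, then $p^+$ and $p^-$ are exits of the same side.

A halving is *centred at* $p$ if it minimizes $\operatorname{dev}(p)$. Then $\operatorname{dev}(p)\le20g$, and $\operatorname{dev}(p)\le8a$ if $p$ is calm.

**Lemma 4.2.** *Let the halving be centred at a calm position $p$. Let $q$ have type $t$ and $\operatorname{dev}(q)=x$, where $Ka/2\le x=O(g)$. Then one of $q^t$, $p^t\wedge q^t$, $p^t\vee q^t$ is an $(x/4)$-deep exit. If $q$ is calm, then the meet is such an $A$-exit whenever its order is at most $k$, and the join is such a $B$-exit whenever its order is at most $k$.*

*Proof.* Put $x_A=|X_A\setminus C_q|$ and $x_B=|X_B\setminus C'_q|$. Components other than $C_q,C'_q$ contain at most $20g$ vertices of $X$, so they satisfy all the required bounds.

If $|x_A-x_B|\ge x/3$, then $q^t$ is an $(x/3)$-deep exit. Otherwise $x_A,x_B\ge x/3$. The latter always holds for calm $q$, since then $|x_A-x_B|<4a$. The meet or the join has order at most $k$. It is then an $(x_A-8a)$-deep $A$-exit or an $(x_B-8a)$-deep $B$-exit, respectively. ∎

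A cut $W$ is *attached* to a position $p$ if $|S(W)\cap S_p|\ge0.45\lambda$.

**Lemma 4.3.** *Let $P,Q$ be calm with $Ka\le\Delta(P,Q)=O(g)$, and let $t$ be a type. Let $W\in\{P^t\wedge Q^t,\,P^t\vee Q^t\}$ have order at most $k$, and put $s=A$ for the meet and $s=B$ for the join. Then $W$ is an $s$-exit attached to $P$ or to $Q$. Moreover, for $p\in\{P,Q\}$, the cut $p^+$ is $s$-good if $W$ is attached to $p$ or is joined to $p^t$ by a fine sweep.*

*Proof.* Centre the halving at $p$. By Lemma 4.2, $W$ is $(Ka/5)$-deep. We have $S(W)\subseteq S_P\cup S_Q$ and $|S(W)|\ge\lambda-O(g)$, which gives the attachment. If $W$ is attached to $p$, then $J(p^t,W)\le1.6\lambda$. In both cases Lemma 3.6, or its symmetric form, applies with $T=p^+$ and $\sigma=p^t$. ∎

### 4.2 Finding a window

**Definition 4.4** (Windows). A *window* consists of a halving, a number $\theta$ with $a\le\theta\le K^{10}a$, and a sequence of two-way positions, called *anchors*, with the following properties.

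- Every anchor $P$ has $\operatorname{dev}(P)\le2\theta$.
- For consecutive anchors $P,Q$, there is a type $t$ such that $P^t$ and $Q^t$ are joined by a fine sweep.
- For each side $s\in\{A,B\}$ there is an *$s$-end* of one of two kinds. A *short* end is an $s$-exit of type $+$ and excess at most $K\theta$ that is attached to an anchor. A *long* end is a $K^3\theta$-deep $s$-exit joined by a fine sweep to $P^t$, for some anchor $P$ and type $t$.

**Proposition 4.5.** *There is a window.*

*Proof.* Take the walk of Lemma 4.1. In the second outcome it contains a two-way position $P$, because mirroring exchanges types. In that outcome we use instead a walk from $P$ to $\bar P$, followed by its mirror image.

The two-way positions divide the walk into *segments*. All positions of a segment have a common type, which we fix, giving mirror segments opposite types. If a dying end of the walk is two-way, we also regard it as a segment with one term.

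*Step 1: the side of a segment.* Consider a segment of type $t$. A *stretch* is a subwalk of it whose positions are pairwise at distance at most $100g$. An *own exit* of the segment is one of the following:

- an exit $p^t\wedge q^t$ or $p^t\vee q^t$, where $p,q$ lie in a stretch and may be equal;
- the exit obtained from $p^t$, for a dying end $p$ of the walk, by moving the witnessing vertex into the separator.

We claim that all own exits of a segment have the same side. If two stretches meet, centre the halving at a common position. Their exits are then joined by fine sweeps, so they have the same side by Lemmas 3.5 and 3.3(1). If the segment is not itself a stretch, every maximal stretch contains two positions at distance more than $80g$. Their cuts differ on more than $40g$ vertices of $X$, so the stretch has an exit by Lemma 3.4. Consecutive maximal stretches meet, and the claim follows.

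A segment is *quiet* if it is not the first or last segment in the dying outcome, its ends are calm and at distance less than $Ka$, and all its positions are pairwise at distance less than $2g$. Otherwise it is *loud*. A loud segment has an own exit. This is clear if it has a dying or non-calm end, and it follows from Step 2 otherwise. So every loud segment has a side.

*Step 2: what a loud segment provides.* Let a loud segment of type $t$ have a calm end $P$, and centre the halving at $P$. We claim that there is $x\le g$ with the following properties.

- **(i)** If $x\ge Ka$, then $P^t$ is joined by a fine sweep to an $(x/4)$-deep own exit.
- **(ii)** If $x<g$, then the other end $Q$ is two-way, $\operatorname{dev}(Q)=x$, the segment gives a fine sweep, and an exit of type $+$ with the side of the segment is attached to $P$ or to $Q$.

If the segment has a position with $\operatorname{dev}\ge g$, apply Lemma 4.2 to the first one, starting from $P$, and put $x=g$. Otherwise, if it is the first or last segment in the dying outcome, its dying end gives a $9g$-deep exit. Again put $x=g$.

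In the remaining case put $x=\operatorname{dev}(Q)$. Then (i) follows from Lemma 4.2. If $Q$ is not calm, then $Q^+$ proves (ii). If $Q$ is calm, then $\Delta(P,Q)\ge Ka$, because the segment is loud. Lemma 4.3 for type $t$ gives an own exit, of side $s$ say, and shows that both $P^+$ and $Q^+$ are $s$-good. Lemma 4.3 for type $+$ gives an attached exit, whose side must be $s$ by Lemma 3.3(1). This proves (ii).

*Step 3: both sides occur.* A calm position $P$ is *$s$-marked* if, for some calm $Q$ with $Ka\le\Delta(P,Q)\le6Ka$, an $s$-exit of type $+$ from Lemma 4.3 is attached to $P$. The *events* of the walk are its loud segments and its marked positions, each with its side.

Events of both sides occur. In the dying outcome, take the first and last segments. In the mirror outcome, a loud segment and its mirror image have opposite sides.

Suppose that all segments are quiet. Since $\Delta(P,\bar P)=2\lambda$, the walk has calm positions whose distances from $P$ lie in $[Ka,2Ka]$ and in $[3Ka,4Ka]$. Together with $P$, these are three calm positions with pairwise distances in $[Ka,6Ka]$. For each type, at least two of the three have an attached exit from Lemma 4.3. So one of them, say $p$, has such exits of both types. The two exits have the same side, by Lemmas 4.3 and 3.3(1). Exchanging the sides of the exit of type $-$ shows that $p$ and $\bar p$ are marked with opposite sides.

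*Step 4: the window.* Take two consecutive events with opposite sides, and consider the two-way positions from the end of the first to the start of the second. They are all calm, because the segments between the events are quiet, and two loud segments with a common non-calm end have the same side.

Those strictly between the events are unmarked. By Lemma 4.3, they are all at distance less than $Ka$ from the first of them. Thus all the positions considered are pairwise at distance $O(Ka)$. Take them as anchors, and centre the halving at one of them. This halving differs in $O(Ka)$ vertices from a halving centred at any other of them. Deviations and depths therefore change by $O(Ka)$.

Each of the two events has a number $x$: the one from Step 2 for a loud segment, and $x=0$ for a marked position. Choose $\theta\in\{K^2a,K^6a,K^{10}a\}$ so that neither number lies in the open interval $(\theta,K^4\theta)$.

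- A marked position gives a short end.
- A loud segment with $x\ge K^4\theta$ gives a long end, by (i).
- A loud segment with $x\le\theta$ gives a short end, by (ii), after we add its other end as an anchor.

The short ends obtained have excess $O(\theta)\le K\theta$. ∎

## 5 Decomposing a window

Fix a window and put $d=K^2\theta$. We write $Y\approx Y'$ if the symmetric difference of $Y$ and $Y'$ has size $O(d)$. For an anchor $P$, both $Z(P^+)$ and $Z(P^-)$ consist of $S_P$ and at most $2\theta$ further vertices.

### 5.1 Levels and bridges

A cut is *low* if it has type $+$ and excess at most $K\theta$. For low cuts, write $\sigma\rightsquigarrow\tau$ if there is a $(2\lambda-d)$-descent from $\sigma$ to $\tau$. Its intermediate terms need not be low.

This relation is a preorder. If $\sigma\not\rightsquigarrow\tau$, then $J(\sigma,\sigma\wedge\tau)>2\lambda-d$. By (2) and (3),

$$|Z(\tau)\setminus A(\sigma)|=O(d)\qquad\text{and}\qquad|Z(\sigma)\setminus B(\tau)|=O(d).\tag{5}$$

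In that case $Z(\sigma\wedge\tau)\approx Z(\tau)$ and $Z(\sigma\vee\tau)\approx Z(\sigma)$, and the sequence $\tau,\sigma\wedge\tau,\sigma$ shows that $\tau\rightsquigarrow\sigma$. So the preorder is total.

Assign integer *levels* so that $\sigma\rightsquigarrow\tau$ if and only if $\operatorname{lev}\sigma\ge\operatorname{lev}\tau$. Low cuts whose sets $Z$ share at least $\lambda/3$ vertices have the same level. The level of an anchor $P$ is that of $P^+$.

A *bridge* is a pair $(P,Q)$ of anchors, consecutive in either order, with $\operatorname{lev}P<\operatorname{lev}Q$. Its fine sweep necessarily has type $-$. The next lemma relates the two types.

**Lemma 5.1.** *Let $P,Q$ be anchors with $\operatorname{lev}P<\operatorname{lev}Q$, and let $\tau$ be joined to $P^-$ by a fine sweep. Then*
$$|S_P\cap A(Q^-)|+|S_Q\setminus B(\tau)|\le1.1\lambda .$$

*Proof.* Suppose not, and put $u=|S_P\cap A(Q^-)|$. Then $u>0.1\lambda-a$. Replace each term $\xi$ of the sweep by $(\xi\vee P^-)\wedge Q^-$. This gives a fine sweep $\tau_0,\dots,\tau_r$ inside $[P^-\wedge Q^-,\,Q^-]$, with $\tau_0=P^-\wedge Q^-$ and $S_Q\setminus B(\tau)\subseteq Z(\tau_r)$. Put
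$$Y=\big(Z(P^+)\setminus(S_P\cap A(Q^-))\big)\cup\big(Z(Q^+)\setminus(S_Q\cap A(P^+))\big).$$
By (5), $|Y|\le\lambda-u+O(d)$.

We claim that $Y_j=Y\cup Z(\tau_j)$ meets every path from $X_A$ to $X_B$. A path avoiding $Y$ meets $Z(Q^+)$ in some vertex $z\in S_Q\cap A(P^+)$. It later meets $Z(P^+)$ in some vertex $z'\in S_P\cap A(Q^-)$. We have $z\notin A(\tau_j)$ and $z'\notin B(\tau_j)$. Since $\tau_j$ has type $-$, the subpath from $z$ to $z'$ meets $Z(\tau_j)$.

Thus $Y_j$ is the separator of a cut of type $+$ with no misplaced vertices. Moreover, $Z(P^+)\subseteq Y_0$, and
$$\begin{aligned}|Y_j\cup Y_{j+1}|&\le2\lambda-u+O(g),\\ |Y_r\cup Z(Q^+)|&\le3\lambda-u-|S_Q\setminus B(\tau)|+O(g).\end{aligned}$$
Both bounds are at most $1.9\lambda+O(g)$. Hence $P^+\rightsquigarrow Q^+$, a contradiction. ∎

Taking $\tau=Q^-$ and using (3), we see that every bridge $(P,Q)$ satisfies

$$|S_Q\cap B(P^-)|\le0.1\lambda+O(\theta).\tag{6}$$

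**Lemma 5.2.** *If $(P,Q)$ is a bridge and $Q'$ is an anchor with $\operatorname{lev}Q<\operatorname{lev}Q'$, then $|S_Q\cap A(Q'^-)|\le\lambda/4$.*

*Proof.* By Lemma 2.5 and Menger's theorem, there are $\lambda$ disjoint paths from $X_A$ to $X_B$. By (5), all but $O(d)$ of them have the following properties:

- they meet each of $Z(Q'^+)$, $Z(Q^+)$, $Z(P^+)$ exactly once, at distinct vertices and in this order;
- the first two of these vertices are some $z'\in S_{Q'}$ and $z\in S_Q$;
- they avoid $Z(P^-)\setminus Z(P^+)$.

On such a path, the subpath from $z'$ to $z$ avoids $Z(P^-)$. So $z'\in B(P^-)$ implies $z\in B(P^-)$. With (6), this gives $|S_{Q'}\cap B(P^-)|\le0.1\lambda+O(d)$. Lemma 5.1, applied to $Q,Q'$ with $\tau=P^-$, now yields $|S_Q\cap A(Q'^-)|\le0.2\lambda+O(d)$. ∎

### 5.2 Nested cuts of order at most $k$

From now on, a short end means any low exit that has the level of some anchor. This includes the short ends of Definition 4.4. Every end has an associated anchor, and we give the end the level of that anchor.

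Choose a $B$-end of level $c_B$ and an $A$-end of level $c_A$ so that no end has a level $c$ with $c_B<c<c_A$.

If $c_A\le c_B$, put $m=0$. Otherwise the intervals $[\operatorname{lev}P,\operatorname{lev}Q]$ of the bridges cover $[c_B,c_A]$. Take a minimal covering family $(P_1,Q_1),\dots,(P_m,Q_m)$, in increasing order.

Let $Q_0$ be the anchor of the $B$-end and $P_{m+1}$ the anchor of the $A$-end. By minimality, the levels of $Q_0,\dots,Q_m$ increase strictly, as do those of $P_1,\dots,P_{m+1}$. Moreover,
$$\operatorname{lev}P_{i+1}\le\operatorname{lev}Q_i\qquad(0\le i\le m).$$

**Lemma 5.3.** *Each of these anchors $H$ can be assigned a cut $\widehat H$ of type $+$ with $f(\widehat H)\le k$, $e(\widehat H)=O(\theta)$, and $Z(\widehat H)\approx S_H$, so that*
$$\widehat Q_i\le\widehat Q_{i-1}\wedge\widehat P_i\qquad\text{and}\qquad\widehat P_i\ge\widehat Q_i\vee\widehat P_{i+1}\qquad(1\le i\le m).$$

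*Proof.* If $m=0$, take $\widehat H=H^+$. Otherwise let $c_1<\dots<c_r$ be the anchor levels strictly between $c_B$ and $c_A$.

*Nested minimizers.* Call a cut *tight at $c_j$* if it has minimum order among the cuts of level $c_j$ and excess at most $K\theta/2$. Let $\rho$ be such a cut, and let $P$ be an anchor of level $c_j$. Then $f(\rho)\le k$. The meet and join of $\rho$ and $P^+$ are low. They have level $c_j$, because each shares at least $\lambda/2$ vertices of its set $Z$ with one of the two cuts.

There is no end of level $c_j$. By Lemma 3.4, $\rho$ and $P^+$ therefore differ on at most $32a$ vertices of $X$. So a tight cut has $O(\theta)$ misplaced vertices and excess $O(\theta)$.

Let $\rho$ be tight, and let $\sigma$ have excess $O(\theta)$ and a larger level. By (5), $\rho\vee\sigma$ has the level of $\rho$, and its excess is $O(\theta)$. Thus $f(\rho\vee\sigma)\ge f(\rho)$, and so
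$$f(\sigma\wedge\rho)\le f(\sigma)\qquad\text{and}\qquad Z(\sigma\wedge\rho)\approx Z(\sigma).\tag{7}$$
The symmetric statement holds for $\sigma\vee\rho$ when $\sigma$ has a smaller level. In particular, if $\sigma$ is tight in (7), then so is $\sigma\wedge\rho$. Taking successive meets, we obtain tight cuts $\rho_1\ge\dots\ge\rho_r$ at $c_1,\dots,c_r$. No error accumulates, because every tight cut has excess $O(\theta)$.

*Nesting distant anchors.* Give $H$ rank $j$ if its level is $c_j$, rank $0$ if its level is at most $c_B$, and rank $r+1$ if its level is at least $c_A$. For $H$ of rank $j$, put
$$H^\circ=(H^+\wedge\rho_{j-1})\vee\rho_{j+1},$$
omitting undefined terms. By (7) and its symmetric form, $f(H^\circ)\le k$ and $Z(H^\circ)\approx S_H$. The cut $H^\circ$ has $O(\theta)$ misplaced vertices. If the rank of $H'$ is at least $j+2$, then $H^\circ\ge\rho_{j+1}\ge H'^\circ$.

*Nesting neighbouring anchors.* Let $\ell_H$ be the meet of $H^\circ$ with all $H'^\circ$ of smaller rank. Let $u_H$ be its join with all those of larger rank. At most two of the chosen anchors have any given rank, so each expression reduces to at most three cuts. By (5), $Z(\ell_H)\approx S_H\approx Z(u_H)$.

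Let $\widehat H$ be the least minimizer of $f$ in $[\ell_H,u_H]$. Then $f(\widehat H)\le f(H^\circ)\le k$. A vertex misplaced by $\widehat H$ is misplaced by $\ell_H$ or by $u_H$, so $e(\widehat H)=O(\theta)$. Also $Z(\ell_H)\cap Z(u_H)\subseteq Z(\widehat H)$, so $Z(\widehat H)\approx S_H$.

If $H$ has smaller rank than $H'$, then $\ell_H\ge\ell_{H'}$ and $u_H\ge u_{H'}$. The join of $\widehat H$ and $\widehat{H'}$ therefore lies in the interval of $H$, and their meet lies in the interval of $H'$. By modularity, both are minimizers, so $\widehat{H'}\le\widehat H$. All the required inequalities are of this form. ∎

### 5.3 Crossing the junctions

For $0\le i\le m$, *junction $i$* consists of $Q=Q_i$ and $P=P_{i+1}$. Put
$$M=\widehat Q\wedge\widehat P,\qquad M'=\widehat Q\vee\widehat P .$$
For each $T\in\{\widehat Q,\widehat P,M,M'\}$, all but $O(d)$ vertices of $Z(T)$ lie in $S_Q\cup S_P$. In particular, $T$ has the level of $Q$ or of $P$.

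The junction is *reversed* if $|Z(\widehat P)\setminus B(\widehat Q)|<2b$. By (2) and (3), the following facts and their symmetric forms hold.

- If the junction is not reversed, then $|Z(M)\cap S_P|\ge b$.
- If it is reversed, then $|Z(M')\cap S_P|\ge b$. Moreover, $|S_P\setminus B(Q^+)|=O(b)$, and each $T\in\{\widehat Q,M\}$ satisfies
$$|Z(T)\setminus S_Q|=O(b)\qquad\text{and}\qquad|S_P\cap A(T)|=O(b).\tag{8}$$

Let $(\mathrm A_i)$ be the conjunction of the following two statements.

- **(a)** $\widehat P$ is $A$-good. If the junction is not reversed, then $\widehat Q$ is $A$-good. If it is reversed and $f(M')\le k$, then $M'$ is $A$-good.
- **(b)** If the junction is reversed, then each $T\in\{\widehat Q,M\}$ with $f(T)\le k$ and $\mu_A(T)\le\lambda$ is $A$-good.

Let $(\mathrm B_i)$ be the symmetric statement, which exchanges $A$ with $B$, $\widehat P$ with $\widehat Q$, and $M$ with $M'$.

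Since $\widehat Q\rightsquigarrow\widehat P$, Lemma 3.3(3) shows that $\widehat Q$ is $A$-good whenever $M$ is. Hence (a) follows from:

- **(a′)** Each $T\in\{\widehat P,M,M'\}$ with $|Z(T)\cap S_P|\ge b$ is $A$-good.

**Lemma 5.4.** *Statement $(\mathrm A_m)$ holds. Moreover, $\widehat Q_m$ is $A$-good if the $A$-end is short, or if it is long of type $t$ and $|Z(\widehat Q_m)\cap A(P_{m+1}^t)|\ge\lambda/5$.*

*Proof.* Let $T$ be one of the four cuts of junction $m$. If the end is a short exit $W$, then $T\rightsquigarrow W$. Lemma 3.5 shows that $T$ is $A$-good whenever $f(T)\le k$, which proves all assertions.

Let the end be a long exit $W$ of type $t$. Put $h=K^3\theta$ and $N=Z(T)\cap A(P^t)$.

Suppose first that $|N|>h/2$, and put $\sigma=Q^t\wedge P^t$. All but $O(d)$ vertices of $N$ lie in $S_Q$, and hence in $Z(\sigma)$. Thus
$$J(T,\sigma)\le2\lambda-h/2+O(d)<2\lambda .$$
Also $|Z(T)\cap A(\sigma)|=O(d)$. Going up from $\sigma$ to $P^t$ and then following the fine sweep gives a descent to $W$. By Lemma 3.6, $T$ is $A$-good. In particular, this proves the last assertion.

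Suppose now that $|N|\le h/2$. By Lemma 3.6, $F(T,P^t)$ is good. Under the hypothesis of (a′) we have $J(T,P^t)<2\lambda$, so $T$ is $A$-good.

Under the hypothesis of (b), the set $R\cap A(T)\cap B(P^t)$ is guarded by $Z(T)\cup(Z(P^t)\cap A(T))$. By (8), this guard has size $\lambda+O(b)$. Apply (H2) and then Lemma 3.8 with $\sigma=P^t$. ∎

**Lemma 5.5.** *If $i<m$ and $\widehat Q_{i+1}$ is $A$-good, then $(\mathrm A_i)$ holds.*

*Proof.* Put $Q'=Q_{i+1}$ and $T'=\widehat Q_{i+1}$. Then $T'\le M$, and $(P,Q')$ is a bridge. Lemma 3.7, with $\sigma=P^-$ and $\sigma'=Q'^-$, proves (a′).

To prove (b), let the junction be reversed. We first show that
$$|S_Q\cap A(Q'^-)|\le\lambda/2.\tag{9}$$
For $i\ge1$ this follows from Lemma 5.2. Suppose that it fails for $i=0$. By (6), $J(P^-\vee Q'^-,P^-)\le1.1\lambda+O(\theta)$. Inequality (4), with $\rho=Q^-$, then gives
$$|S_Q\cap A(Q'^-)\cap B(P^-)|\le0.1\lambda+O(\theta).$$
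Since $|S_Q\cap S_P|=O(b)$, we obtain $|S_Q\cap A(P^-)|\ge0.3\lambda$. By (3), $|S_P\cap B(Q^-)|\ge\lambda/4$. We also have $|S_P\cap B(Q^+)|\ge\lambda/4$, because the junction is reversed. The symmetric form of Lemma 5.4 now shows that $\widehat P$ is $B$-good. It is $A$-good by (a), contradicting Lemma 3.3(1). This proves (9).

Let $T$ be as in (b), and put $U=R\cap A(T)\cap B(T')$. By Lemma 3.8 with $\sigma=T'$, it suffices to solve $(U,\,Z(T)\cup Z(T'))$.

Take an increasing fine sweep $\tau_0,\dots,\tau_r$ from $Q'^-$ to $Q'^-\vee P^-$, and put
$$N=Z(T')\setminus Z(Q'^-),\qquad U_j=U\cap B(\tau_j),\qquad Y_j=Z(T)\cup Z(\tau_j)\cup N .$$
Then $|N|=O(d)$. Since $Z(T')\cap B(\tau_j)\subseteq N$, the set $Y_j$ guards $U_j$. By (1), each of the following pieces has a guard of size less than $2\lambda$.

- The piece $U\cap A(\tau_0)$ is guarded by $Z(\tau_0)\cup N\cup(Z(T)\cap A(\tau_0))$. By (8) and (9), this set has size at most $1.5\lambda+O(b)$.
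- For $j<r$, the piece $U_j\cap A(\tau_{j+1})$ is guarded by
$$Z(\tau_j)\cup Z(\tau_{j+1})\cup N\cup\big(Z(T)\cap A(\tau_{j+1})\cap B(\tau_j)\big).$$
By (8), and by (4) with $\rho=Q^-$, this set has size $\lambda+O(b)$.
- The piece $U_r\subseteq A(T)$ is guarded by $Z(T)\cup N\cup(Z(\tau_r)\cap A(T))$. We have $Z(\tau_r)\subseteq Z(P^-)\cup(Z(Q'^-)\cap B(P^-))$. By (6) and (8), this guard has size at most $1.1\lambda+O(b)$.

All these pieces are solved by (H2). In particular, $(U_r,Y_r)$ is solved.

For $j<r$, the set $U_j$ is partitioned into $U_{j+1}$, the piece $U_j\cap A(\tau_{j+1})$, and a subset of $Z(\tau_{j+1})$. The node $Y_j\cup Y_{j+1}$ has size at most $2\lambda+O(g)\le w$. By downward induction, $(U_0,Y_0)$ is solved. Finally, $U$ is partitioned into $U_0$, the first piece, and a subset of $Z(\tau_0)$. The node $Y_0$ solves $(U,\,Z(T)\cup Z(T'))$. ∎

We can now prove the main result.

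*Proof of Theorem 2.3.* By Lemma 5.4, there is a smallest $i$ for which $(\mathrm A_i)$ holds. We claim that $(\mathrm B_i)$ holds as well. The symmetric form of Lemma 5.4 gives $(\mathrm B_0)$, so assume that $i\ge1$.

By Lemma 5.5 and the minimality of $i$, the cut $\widehat Q_i$ is not $A$-good. Statement $(\mathrm A_i)$ then forces $\mu_A(\widehat Q_i)>\lambda$. For $1\le j\le i$ we have $\widehat P_j\ge\widehat Q_j\ge\widehat Q_i$, and hence $\mu_B(\widehat P_j)<\lambda$. So $(\mathrm B_{j-1})$ implies that $\widehat P_j$ is $B$-good. By the symmetric form of Lemma 5.5, this implies $(\mathrm B_j)$. The claim follows by induction.

We now find a cut of order at most $k$ at junction $i$ that is both $A$-good and $B$-good.

- If the junction is not reversed, or if $\mu_A(\widehat Q)\le\lambda$, take $\widehat Q$.
- If $\mu_B(\widehat P)\le\lambda$, take $\widehat P$.
- Otherwise $\mu_A(M)\le\mu_A(\widehat P)<\lambda$ and $\mu_B(M')\le\mu_B(\widehat Q)<\lambda$. By modularity, one of $M,M'$ has order at most $k$. Take that one.

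This contradicts Lemma 3.3(1). Therefore $(V,\emptyset)$ is solved, and $\operatorname{dtw}(D)\le w-1=3k-a-1$. ∎

## 6 Concluding remarks

We have shown that the asymptotic ratio between directed tree-width and haven order is strictly smaller than three. The value of $\varepsilon$ given by the proof is very small, and the optimal ratio remains unknown.

Our decompositions may have empty bags, and the guards in Lemma 3.7 may meet the sets they guard. Definition 2.1 allows both, but the original definition in [7] does not. We therefore obtain no improvement for that definition, nor for robber-monotone strategies. It would be interesting to know whether the factor three can be lowered there too.

Finally, the bound $3k+1$ already holds when every set of vertices has a balanced separator of size at most $k$ [7, 9]. We use the stronger assumption that there is no haven only in Lemma 4.1. Does a factor smaller than three hold under the weaker assumption?
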